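# A short proof that Karper's scheme for the compressible Navier–Stokes equations converges for every γ > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl and Lukáčová-Medviďová showed that a mixed finite element–finite volume scheme for the isentropic Navier–Stokes system generates dissipative measure-valued solutions, and that it converges to the strong solution when there is one. We give a short proof. Stability follows from one convexity identity. Consistency follows from one inequality, which bounds the flux error at a fixed time level by the dissipation at that level. The proof needs neither γ < 2 nor any relation between the time step and the mesh size.

## 1. Introduction

### Known results

Karper [K] proved that his upwind Crouzeix–Raviart scheme converges along subsequences to weak solutions when the adiabatic exponent satisfies $\gamma>3$. The variant studied here comes from [FKM]. Gallouët, Herbin, Maltese and Novotný [GHMN] proved error estimates for $\gamma>3/2$.

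The theorem of Feireisl and Lukáčová-Medviďová [FL, §5] covers $1<\gamma<2$. It assumes $\Delta t\approx h$ and artificial diffusion $h^\alpha$ with $0<\alpha<2(\gamma-1)$. The scheme is treated again in [FLMS2, Ch. 13], where, as reported in [LS], $\gamma>6/5$ is assumed in three dimensions.

Kwon and Novotný [KN] obtain convergence and rates for all $\gamma>1$, with inflow and outflow. Their main theorem takes $\Delta t=h$ and adds an artificial pressure. Related schemes on periodic Cartesian grids are treated in [FLMS1, FLS]. The proofs I know for small $\gamma$ follow the plan of [FL]: an exact energy balance, then a list of remainders estimated separately for mass and momentum.

### What is new

We reprove both parts of the theorem of [FL], treating mass and momentum as a single vector $U$.

| | [FL] | This paper |
|---|---|---|
| Energy | quoted balance with six numerical dissipation terms | proved, with one such term (Lemma 1) |
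| Upwind formula | quoted, with four remainders | the divergence theorem, with one remainder |
| Error terms | eleven, some split further | two (Lemma 2) |
| Time derivative | uses dissipation in time and $\Delta t\approx h$ | summation by parts |

The key step is Lemma 2. It holds for any discrete pair of bounded energy and does not involve $\Delta t$. The theorem therefore extends to all $\gamma>1$ and to arbitrary $\Delta t\to0$.

Lemma 2 also repairs a step in the August 2016 version of [FL]. Step 2 of §4.3.2 there bounds the difference between a test function and a piecewise constant by $O(h^2)$. The correct order is $O(h)$, and with it the last estimate of that step requires $\gamma>3/2$.

Several ideas are borrowed. Testing with entropy variables is classical [T], as is controlling jumps by numerical dissipation [EGH]. Comparing the numerical flux with the cell flux is the Lax–Wendroff argument in the form of [GHL]. The bound on $\|\rho\|_\infty$ in Lemma 2 is from [FL]. The treatment of defect measures and weak–strong uniqueness follows [FGSW]. The paper [FL] quotes weak–strong uniqueness, whereas we include its proof.

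Beyond textbook analysis, we quote only two discrete Sobolev inequalities and basic facts about Young measures. All of these are also used in [FL].

## 2. Setting and statement

### The equations

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Fix $T,a,\mu>0$, $\eta\ge0$ and $\gamma>1$. Put $p(\rho)=a\rho^\gamma$ and $P=p/(\gamma-1)$. For a matrix $B$ put
$$\mathbb AB=\mu B+(\mu/3+\eta)(\operatorname{tr}B)I,\qquad |B|_{\mathbb A}^2=\mathbb AB:B\ge\mu|B|^2 .$$
The Navier–Stokes system is
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb A\nabla u,\qquad u|_{\partial\Omega}=0. \tag{1}$$
The Newtonian stress has the same divergence as $\mathbb A\nabla u$ and gives the same bilinear form on $H^1_0$.

To a state $(\rho,v)\in[0,\infty)\times\mathbb R^3$ we associate $U=(\rho,\rho v)$ and the energy $E(U)=\frac12\rho|v|^2+P(\rho)$. For $\rho>0$,
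$$E'(U)=\big(P'(\rho)-\tfrac12|v|^2,\ v\big),\qquad E'(U)\cdot U=E(U)+p(\rho). \tag{2}$$
For a second state with $\tilde\rho>0$, the relative energy is
$$E(U|\tilde U):=E(U)-E(\tilde U)-E'(\tilde U)\cdot(U-\tilde U)=\tfrac12\rho|v-\tilde v|^2+P(\rho|\tilde\rho),$$
where
$$P(\rho|\tilde\rho)=\int_{\tilde\rho}^{\rho}(\rho-y)P''(y)\,dy\ \gtrsim\ \max(\rho,\tilde\rho)^{\gamma-2}(\rho-\tilde\rho)^2. \tag{3}$$
To see the inequality, keep only the upper half of the interval of integration. Constants in $\lesssim$ and $\gtrsim$ never depend on $h,\Delta t\in(0,1]$.

### Meshes and spaces

Let $\Omega_h$ be polyhedral domains with conforming tetrahedral meshes whose cells satisfy $\operatorname{diam}K\lesssim h$ and $|K|\gtrsim h^3$. For small $h$, any given compact subset of $\Omega$ lies in $\Omega_h$, and any given compact subset of $\mathbb R^3\setminus\overline\Omega$ misses $\overline\Omega_h$. Hence the $\Omega_h$ eventually lie in a fixed ball, and $|\Omega_h\setminus\Omega|\to0$.

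Discrete functions are extended by zero. Unmarked spatial integrals and norms are over $\mathbb R^3$. The sum $\sum_{K,\sigma}$ runs over all cells $K$ and their faces $\sigma$, with outer normals $n_{K\sigma}$. The sum $\sum_\sigma$ runs over interior faces $\sigma=K|L$.

Let $Q_h$ be the piecewise constants. Let $V_h$ be the Crouzeix–Raviart space of cellwise affine vector fields $w$ whose face means $w_\sigma$ are single-valued and vanish on $\partial\Omega_h$. We write $\nabla_h w$ for the cellwise gradient and $\bar w$ for the cellwise mean. Affine functions satisfy the inverse estimate $h^3\max_K|w|^m\lesssim\int_K|w|^m$.

As in [FL, §4.1.2], we use the discrete Sobolev inequalities (see [FKP, Part II] and [BCF]):
$$\|w\|_6\lesssim\|\nabla_hw\|_2\qquad(w\in V_h), \tag{4}$$
$$\|f\|_6^2\lesssim h\sum_\sigma|f_K-f_L|^2+\|f\|_2^2\qquad(f\in Q_h). \tag{5}$$

Two regularity conventions are tacit in [FL], and we keep both. First, $\Omega$ is regular, as required in [FGSW]; Lipschitz is enough here. Second, the constant in (5) is independent of $h$. This holds, for example, if the $\Omega_h$ are uniformly Lipschitz. See also Remark 2.

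### The scheme

Given $u\in V_h$, set for $\sigma=K|L$
$$s_{K\sigma}=u_\sigma\cdot n_{K\sigma},\qquad \lambda_\sigma=\max(h^\alpha,|s_{K\sigma}|),\qquad b_{K\sigma}=\tfrac12(\lambda_\sigma-s_{K\sigma}).$$
Then $b_{K\sigma}\ge0$ and $b_{K\sigma}+b_{L\sigma}=\lambda_\sigma$. The dissipative upwind flux of a piecewise constant $g$ is
$$F_{K\sigma}[g]=s_{K\sigma}\frac{g_K+g_L}{2}-\frac{\lambda_\sigma}{2}(g_L-g_K)=s_{K\sigma}g_K-b_{K\sigma}(g_L-g_K). \tag{6}$$
It is conservative: $F_{K\sigma}=-F_{L\sigma}$. On boundary faces, $s_{K\sigma}$, $b_{K\sigma}$ and $F_{K\sigma}$ are zero.

The unknowns at time $t_k=k\Delta t$ are $0<\rho^k\in Q_h$ and $u^k\in V_h$. Put $v^k=\bar u^k$ and $U^k=(\rho^k,\rho^kv^k)$. The scheme of [FL, §2.4] requires
$$\int\frac{U^k-U^{k-1}}{\Delta t}\cdot\Psi+\sum_{K,\sigma}|\sigma|\,F_{K\sigma}[U^k]\cdot\Psi_K=\int\big(p(\rho^k)I-\mathbb A\nabla_hu^k\big):\nabla_hw \tag{7}$$
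for all $\Psi=(\psi,\bar w)$ with $\psi\in Q_h$ and $w\in V_h$. The flux is computed with $u^k$. Solutions with positive density exist [K, FKP], and the theorem applies to any of them.

We write $\rho_h,u_h,v_h,U_h$ for the functions equal to level $k$ on $(t_{k-1},t_k]$; see Remark 1.

The initial state $U_0=(\rho_0,\rho_0u_0)$ has $\rho_0>0$ in $\Omega$, has finite energy $E_0$, and is extended by zero. From the assumptions of [FL] on the discrete data we need only
$$U^0\rightharpoonup U_0\ \text{ in }L^1(\mathbb R^3),\qquad \int E(U^0)\to E_0. \tag{8}$$

### Measure-valued solutions

Let $\nu_{t,x}$, for $(t,x)\in(0,T)\times\Omega$, be a measurable family of probability measures on states $(\rho,v)$. Write $\langle\cdot\rangle$ for averages with respect to $\nu_{t,x}$.

We call $\nu$ a *dissipative measure-valued solution* if $u=\langle v\rangle$ belongs to $L^2(0,T;H_0^1(\Omega))$ and the following holds. There are $0\le\mathcal D\in L^\infty(0,T)$ and a weakly-* measurable family of matrix-valued measures $\mathcal R(t)$ on $\Omega$ such that, for a.e. $\tau$,
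$$\begin{aligned}\int_\Omega\langle U\rangle(\tau)\cdot\Phi(\tau)-\int_\Omega U_0\cdot\Phi(0)={}&\int_0^\tau\!\!\int_\Omega\big\langle U\cdot(\partial_t+v\cdot\nabla)\Phi+p(\rho)\operatorname{div}\varphi\big\rangle\\&-\int_0^\tau\!\!\int_\Omega\mathbb A\nabla u:\nabla\varphi+\int_0^\tau\!\!\int_\Omega\nabla\varphi:d\mathcal R\end{aligned} \tag{9}$$
for all $\Phi=(\psi,\varphi)\in C^1([0,T]\times\overline\Omega;\mathbb R\times\mathbb R^3)$ with $\varphi|_{\partial\Omega}=0$, and
$$\int_\Omega\langle E\rangle(\tau)+\int_0^\tau\!\!\int_\Omega|\nabla u|_{\mathbb A}^2+\mathcal D(\tau)\le E_0, \tag{10}$$
$$|\mathcal R(\tau)|(\Omega)+\int_0^\tau\!\!\int_\Omega\langle|v-u|^2\rangle\lesssim\mathcal D(\tau). \tag{11}$$
These conditions give [FGSW, Definition 2.1], with no defect in the continuity equation. The potential $P$ used there differs from ours by a multiple of $\rho$, which cancels by conservation of mass.

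**Theorem.** *Let $\gamma>1$ and $0\le\alpha<2(\gamma-1)$. Consider solutions of (7) with data (8), where $h\to0$ and $\Delta t\to0$.*

*(a) Every Young measure generated by a subsequence of $(\rho_h,u_h)$ on $(0,T)\times\Omega$ is a dissipative measure-valued solution.*

*(b) Suppose that (1) has a solution $(\tilde\rho,\tilde u)$ with data $(\rho_0,u_0)$ such that*
$$\tilde\rho,\nabla\tilde\rho,\tilde u,\nabla\tilde u\in C([0,T]\times\overline\Omega),\qquad\partial_t\tilde u\in L^2(0,T;C(\overline\Omega)),\qquad\tilde\rho>0 .$$
*Then $\rho_h\to\tilde\rho$ in $L^\gamma((0,T)\times\Omega)$. Moreover, $u_h\to\tilde u$ and $\nabla_hu_h\to\nabla\tilde u$ in $L^2((0,T)\times\Omega)$.*

## 3. Stability and consistency

For an interior face $\sigma=K|L$ put
$$d_\sigma=\min\{E(U_K|U_L),\,E(U_L|U_K)\}.$$

**Lemma 1 (energy).** *For every $\tau>0$,*
$$\int E(U_h(\tau))+\int_0^\tau\Big(\int|\nabla_hu_h|_{\mathbb A}^2+\sum_\sigma|\sigma|\lambda_\sigma d_\sigma\Big)dt\le\int E(U^0).$$

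*Proof.* By (2), we may take $\Psi=E'(U^k)$ and $w=u^k$ in (7). Convexity gives $E'(U^k)\cdot(U^k-U^{k-1})\ge E(U^k)-E(U^{k-1})$. At level $k$, (2) and (6) give
$$E'(U_K)\cdot F_{K\sigma}[U]=F_{K\sigma}[E(U)]+s_{K\sigma}\,p(\rho_K)+b_{K\sigma}E(U_L|U_K).$$
Multiply by $|\sigma|$ and sum over $K,\sigma$. The first term sums to zero by conservativity. The second sums to $\int p(\rho)I:\nabla_hu$ and cancels the pressure term in (7). The third sums to at least $\sum_\sigma|\sigma|\lambda_\sigma d_\sigma$. Now multiply by $\Delta t$ and sum over $k$. ∎

Put
$$q=1+|v|,\qquad G=1+\|\nabla_hu\|_2^2+h^2\sum_\sigma\lambda_\sigma d_\sigma .$$
Lemma 1 gives $\int_0^{T+1}G\,dt\lesssim1$ and, at every time level,
$$\int(\rho^\gamma+\rho q^2)\lesssim1. \tag{12}$$

**Lemma 2 (flux error).** *Let $0<\rho\in Q_h$, $u\in V_h$ and $v=\bar u$ satisfy (12). Then*
$$r:=h\sum_{K,\sigma}|\sigma|\,\big|F_{K\sigma}[U]-(v_K\cdot n_{K\sigma})U_K\big|\lesssim h^\beta G,\qquad \beta=\min\Big\{1-\frac{2+\alpha}{2\gamma},\ \frac1{2\gamma+2}\Big\}>0 .$$

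*Proof.* On each cell $K$ we have $|u_\sigma-v_K|\lesssim h|\nabla_hu|$ and $|U|\le\rho q$. So (6) gives $r\lesssim r_1+r_2$, where
$$r_1=h\int\rho q\,|\nabla_hu|,\qquad r_2=h^3\sum_\sigma\lambda_\sigma|U_K-U_L| .$$
Label the two cells of each interior face so that $\rho_K\ge\rho_L$. By (3),
$$\rho_L|v_K-v_L|^2+\rho_K^{\gamma-2}(\rho_K-\rho_L)^2\lesssim d_\sigma. \tag{13}$$

*The term $r_1$.* Since $1-y^{\gamma/2}\lesssim1-y$ on $[0,1]$, (13) gives $(\rho_K^{\gamma/2}-\rho_L^{\gamma/2})^2\lesssim d_\sigma$. The inverse estimate, (5) and $\lambda_\sigma\ge h^\alpha$ then give
$$\|\rho\|_\infty^\gamma\lesssim h^{-1}\|\rho^{\gamma/2}\|_6^2\lesssim\sum_\sigma d_\sigma+h^{-1}\lesssim h^{-2-\alpha}G. \tag{14}$$
By Cauchy–Schwarz, (12) and $G\ge1$,
$$r_1\lesssim h\,\|\rho\|_\infty^{1/2}\,G^{1/2}\lesssim h^{1-(2+\alpha)/(2\gamma)}\,G .$$

*The term $r_2$.* Let $0<\delta\le1$. If $\rho_K\le\delta$, then $\rho_K-\rho_L\le\delta$. Otherwise (13) gives $(\rho_K-\rho_L)^2\lesssim\delta^{1-\gamma}\rho_Kd_\sigma$. In both cases,
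$$|U_K-U_L|\le(\rho_K-\rho_L)q_K+\rho_L|v_K-v_L|\lesssim\delta\,q_K+\delta^{(1-\gamma)/2}q_K\sqrt{\rho_Kd_\sigma}.$$
Both $\lambda_\sigma$ and $q_K$ are at most $1+\max_K|u|$. The inverse estimate and (4) therefore give
$$h^3\sum_\sigma\lambda_\sigma q_K\lesssim1+\|u\|_2^2\lesssim G,\qquad \max_\sigma\lambda_\sigma\lesssim 1+h^{-1/2}\|u\|_6\lesssim h^{-1/2}G^{1/2}.$$
By Cauchy–Schwarz and (12),
$$h^3\sum_\sigma\lambda_\sigma q_K\sqrt{\rho_Kd_\sigma}\lesssim\Big(h^3\sum_\sigma\lambda_\sigma d_\sigma\Big)^{1/2}\Big(\max_\sigma\lambda_\sigma\int\rho q^2\Big)^{1/2}\lesssim h^{1/4}G .$$
Thus $r_2\lesssim(\delta+\delta^{(1-\gamma)/2}h^{1/4})G$. Take $\delta=h^{1/(2\gamma+2)}$. ∎

**Lemma 3 (consistency).** *Let $\Phi=(\psi,\varphi)\in C_c^1(\mathbb R\times\mathbb R^3)$ with $\operatorname{supp}\varphi\subset\mathbb R\times\Omega$. For every $\tau\in(0,T]$,*
$$\int U_h(\tau)\cdot\Phi(\tau)-\int U^0\cdot\Phi(0)=\int_0^\tau\!\!\int\Big[U_h\cdot(\partial_t+v_h\cdot\nabla)\Phi+\big(p(\rho_h)I-\mathbb A\nabla_hu_h\big):\nabla\varphi\Big]+o(1).$$

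*Proof.* Let $\Pi\Phi$ be the cellwise affine function with the same face means $\Phi_\sigma$ as $\Phi$, and let $\Psi=\overline{\Pi\Phi}$. For small $h$ we have $\Pi\varphi\in V_h$. By the divergence theorem, $\nabla_h\Pi\varphi$ is the cellwise mean of $\nabla\varphi$. The same theorem gives
$$\sum_{K,\sigma}|\sigma|F_{K\sigma}[U]\cdot\Psi_K+\int U\cdot(v\cdot\nabla)\Phi=\sum_{K,\sigma}|\sigma|\big(F_{K\sigma}[U]-(v_K\cdot n_{K\sigma})U_K\big)\cdot(\Psi_K-\Phi_\sigma),$$
because the terms $F_{K\sigma}[U]\cdot\Phi_\sigma$ cancel in pairs and $\sum_{\sigma\subset\partial K}|\sigma|n_{K\sigma}=0$. The right side is $O(r)$, since $|\Psi_K-\Phi_\sigma|\lesssim h$.

Testing (7) with $\Psi(t_{k-1})$ therefore gives
$$\int\frac{U^k-U^{k-1}}{\Delta t}\cdot\Psi(t_{k-1})=\int\Big[U^k\cdot(v^k\cdot\nabla)\Phi(t_{k-1})+\big(p(\rho^k)I-\mathbb A\nabla_hu^k\big):\nabla\varphi(t_{k-1})\Big]+O(r^k).$$
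Multiply by $\Delta t$ and sum over $1\le k\le n$, where $\tau\in(t_{n-1},t_n]$. By Lemmas 1 and 2, the errors add up to $O(h^\beta)$. Summation by parts turns the left side into
$$\int U^n\cdot\Psi(t_n)-\int U^0\cdot\Psi(0)-\int_0^{t_n}\!\!\int U_h\cdot\partial_t\Psi .$$
Finally, replace $\Psi$, $\partial_t\Psi$ and $\nabla\Phi(t_{k-1})$ by $\Phi$, $\partial_t\Phi$ and $\nabla\Phi(t)$, and replace $t_n$ by $\tau$. This costs $o(1)$, because $\Phi$ and its first derivatives are uniformly continuous, $U_h$, $U_h\otimes v_h$ and $p(\rho_h)$ are bounded in $L^\infty_tL^1_x$, and $\nabla_hu_h$ is bounded in $L^2_{t,x}$. ∎

## 4. Proof of part (a)

Let $(\rho_h,u_h)$ generate $\nu$. Since $\|u_h-v_h\|_{L^2_{t,x}}\lesssim h$, the pair $(\rho_h,v_h)$ generates $\nu$ too. We pass to subsequences freely, as this does not change $\nu$.

We use two standard facts about a sequence $Z_h$ generating $\nu$ [P, Ch. 6].

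- If $g$ is continuous and $g(Z_h)$ is bounded in some $L^m$ with $m>1$, then $g(Z_h)\rightharpoonup\langle g\rangle$.
- (Fatou.) If $g\ge0$ is a Carathéodory function, then $\iint\langle g\rangle\le\liminf\iint g(t,x,Z_h)$.

**Velocity.** By (4) and Lemma 1, $u_h\rightharpoonup u$ in $L^2((0,T)\times\mathbb R^3)$, where $u=\langle v\rangle$ in $\Omega$ and $u=0$ a.e. outside. For $\chi\in C^1_c(\mathbb R^3)$ and $w\in V_h$,
$$\int(\chi\nabla_hw+w\otimes\nabla\chi)=\sum_{K,\sigma}\int_\sigma(\chi-\chi_\sigma)(w|_K-w_\sigma)\otimes n_{K\sigma}=O(h\|\nabla_hw\|_2).$$
Hence $\nabla_hu_h\rightharpoonup\nabla u$ in $L^2((0,T)\times\mathbb R^3)$. As $\Omega$ is Lipschitz, $u\in L^2(0,T;H^1_0(\Omega))$.

**Concentration.** Put $M=\rho v\otimes v+p(\rho)I$. The sequences $E(U_h)$ and $M(\rho_h,v_h)$ are bounded in $L^\infty_tL^1_x$. Write their weak-* limits in the dual of $L^1(0,T;C_0(\Omega))$ as $\langle E\rangle+\mathfrak e$ and $\langle M\rangle+\mathcal R$. The functions $(\gamma+1)E\pm M_{ij}$ are nonnegative, so Fatou gives
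$$|\mathcal R_{ij}(t)|\le(\gamma+1)\,\mathfrak e(t)\quad\text{as measures, for a.e. }t. \tag{15}$$

**The equations.** By (12) and Hölder's inequality, $U_h(t)$ is bounded in $L^\kappa$ uniformly in $t$, where $\kappa=2\gamma/(\gamma+1)>1$. So $U_h\rightharpoonup\langle U\rangle$, and the part of $U_h$ outside $\Omega$ is negligible.

For every $\tau$, the right side in Lemma 3 thus converges to the right side of (9), which is continuous in $\tau$. It follows that $\langle U\rangle$ has a weakly continuous representative with
$$U_h(\tau)\rightharpoonup\langle U\rangle(\tau)\ \text{ in }L^\kappa(\Omega)\quad\text{for every }\tau\in(0,T], \tag{16}$$
and that (9) holds whenever $\varphi$ vanishes near $\partial\Omega$.

For general $\varphi$, choose cutoffs $\chi_j\in C_c^\infty(\Omega;[0,1])$ with $\chi_j=1$ where $\operatorname{dist}(x,\partial\Omega)\ge1/j$ and with $|\nabla\chi_j|\lesssim j$. Since $|\varphi|\lesssim\operatorname{dist}(x,\partial\Omega)$, the first derivatives of $\chi_j\varphi$ are uniformly bounded. They converge at every point of $\Omega$, so (9) follows by dominated convergence.

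**Energy.** Since $\nabla_hu_h\rightharpoonup\nabla u$, expanding the square in Lemma 1 gives, for every $\tau\in(0,T]$,
$$\int E(U_h(\tau))+\int_0^\tau\!\!\int|\nabla_hu_h-\nabla u|_{\mathbb A}^2\le E_0-\int_0^\tau\!\!\int|\nabla u|_{\mathbb A}^2+o(1). \tag{17}$$
There is also a constant $c>0$ such that
$$c\int_0^\tau\!\!\int|u_h-u|^2\le\int_0^\tau\!\!\int|\nabla_hu_h-\nabla u|_{\mathbb A}^2+o(1). \tag{18}$$
To see this, apply (4) to $u_h-\Pi\varphi$ with $\varphi\in C_c^\infty((0,T)\times\Omega)$. Use that $\Pi\varphi\to\varphi$ and $\nabla_h\Pi\varphi\to\nabla\varphi$ uniformly, and then let $\varphi\to u$ in $L^2(0,T;H^1_0)$.

The $o(1)$ terms are bounded uniformly in $\tau$. Insert (18) into (17), integrate over an arbitrary interval of values of $\tau$, and pass to the limit. Fatou and lower semicontinuity of total mass give (10) for a.e. $\tau$, with
$$\mathcal D(\tau)=\mathfrak e(\tau)(\Omega)+c\int_0^\tau\!\!\int_\Omega\langle|v-u|^2\rangle .$$
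Then $0\le\mathcal D\le E_0$, and (11) follows from (15). ∎

## 5. Proof of part (b)

The sequence $(\rho_h,u_h)$ is bounded in $L^1$, so every subsequence has a further subsequence that generates a Young measure $\nu$. It suffices to prove convergence along the latter. By part (a), $\nu$ satisfies (9)–(11).

**Weak–strong uniqueness** (after [FGSW]). Put
$$\tilde U=(\tilde\rho,\tilde\rho\tilde u),\qquad z=v-\tilde u,\qquad f=\partial_t\tilde u+\tilde u\cdot\nabla\tilde u+\nabla P'(\tilde\rho)\in L^2(0,T;C(\overline\Omega)).$$
The momentum equation says that
$$\int_\Omega\mathbb A\nabla\tilde u:\nabla w=-\int_\Omega\tilde\rho f\cdot w\qquad(w\in H^1_0(\Omega)). \tag{19}$$
By mollification in time, $\Phi=E'(\tilde U)$ is admissible in (9). By (2),
$$\mathcal E:=\int_\Omega\langle E(U|\tilde U)\rangle=\int_\Omega\big(\langle E\rangle-\langle U\rangle\cdot\Phi+p(\tilde\rho)\big),$$
and the corresponding expression for the initial data is zero. The continuity equation for $\tilde\rho$ gives
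$$U\cdot(\partial_t+v\cdot\nabla)\Phi=\rho z\cdot f+\rho z\otimes z:\nabla\tilde u-\rho p'(\tilde\rho)\operatorname{div}\tilde u,$$
$$\frac d{dt}\int_\Omega p(\tilde\rho)=\int_\Omega\big(p(\tilde\rho)-\tilde\rho p'(\tilde\rho)\big)\operatorname{div}\tilde u .$$
Subtract (9) from (10), and use these two identities and (19) with $w=u-\tilde u$. For a.e. $\tau$ we obtain
$$\begin{aligned}&\mathcal E(\tau)+\mathcal D(\tau)+\int_0^\tau\!\!\int_\Omega|\nabla(u-\tilde u)|_{\mathbb A}^2\\&\quad\le-\int_0^\tau\!\!\int_\Omega\big\langle(\rho-\tilde\rho)z\cdot f+\rho z\otimes z:\nabla\tilde u+(\gamma-1)P(\rho|\tilde\rho)\operatorname{div}\tilde u\big\rangle-\int_0^\tau\!\!\int_\Omega\nabla\tilde u:d\mathcal R .\end{aligned}$$

All terms on the right except the first are $O\big(\int_0^\tau(\mathcal E+\mathcal D)\big)$. For the first we use (3). If $\rho\le2\tilde\rho$, then $(\rho-\tilde\rho)^2\lesssim E(U|\tilde U)$. If $\rho>2\tilde\rho$, then $|\rho-\tilde\rho||z|\le\rho+\rho|z|^2\lesssim E(U|\tilde U)$. In both cases,
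$$|(\rho-\tilde\rho)z\cdot f|\le\varepsilon|z|^2+C_\varepsilon(1+|f|^2)E(U|\tilde U).$$
By (11) and Poincaré's inequality,
$$\int_0^\tau\!\!\int_\Omega\langle|z|^2\rangle\lesssim\mathcal D(\tau)+\int_0^\tau\!\!\int_\Omega|\nabla(u-\tilde u)|_{\mathbb A}^2 .$$
So for small $\varepsilon$ the term $\varepsilon|z|^2$ is absorbed by the left side, which leaves
$$(\mathcal E+\mathcal D)(\tau)\lesssim\int_0^\tau\big(1+\|f\|_{C(\overline\Omega)}^2\big)(\mathcal E+\mathcal D)\,dt.$$
Gronwall's lemma gives $\mathcal E=0$. Hence $\nu=\delta_{(\tilde\rho,\tilde u)}$.

**Strong convergence.** We now have $u=\tilde u$. Integrating the identity
$$\partial_tE(\tilde U)+\operatorname{div}\big((E(\tilde U)+p(\tilde\rho))\tilde u\big)=\tilde\rho f\cdot\tilde u$$
and using (19) shows that the right side of (17) equals $\int_\Omega E(\tilde U(\tau))+o(1)$. By (16), $U_h(\tau)\rightharpoonup\tilde U(\tau)$ for every $\tau\in(0,T]$. So (17) becomes
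$$\int_\Omega E(U_h|\tilde U)(\tau)+\int_0^\tau\!\!\int|\nabla_hu_h-\nabla u|_{\mathbb A}^2\longrightarrow0\qquad\text{for every }\tau\in(0,T].$$
Taking $\tau=T$ and using (18) gives the convergence of $\nabla_hu_h$ and $u_h$.

By (3), $|\rho-\tilde\rho|^\gamma\le\varepsilon+C_\varepsilon P(\rho|\tilde\rho)$ for every $\varepsilon>0$. Thus $\rho_h(\tau)\to\tilde\rho(\tau)$ in $L^\gamma(\Omega)$ for every $\tau\in(0,T]$. Bounded convergence in $\tau$ finishes the proof. ∎

## 6. Remarks on the conventions

**Remark 1.** In [FL], level $k$ is attached to $[t_k,t_{k+1})$ instead of $(t_{k-1},t_k]$. By continuity of translations, this shift changes neither the Young measures nor the strong limits of $\rho_h$ and $u_h$. For the $L^2$ limit of $u_h$, the value inserted on $[0,\Delta t)$ must satisfy $\Delta t\|u^0\|_2^2\to0$, as every $L^2$-bounded approximation of $u_0$ does.

**Remark 2.** Inequality (5) is used only in (14). For $\gamma>6/5$, its uniformity on $\Omega_h$ can be dropped. Lemma 3 needs the momentum part of $r$ only on cells meeting $\operatorname{supp}\varphi$. On those cells, (14) follows from the whole-space form of (5) applied to $\bar\chi\rho^{\gamma/2}$, with a cutoff $\chi\in C^1_c(\Omega)$. The mass part of $r_1$ is at most $h\|\rho\|_2G^{1/2}\lesssim(h+h^{5/2-3/\gamma})G$, by the inverse estimate.
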